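\documentclass[10pt, a4paper]{article}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\dif}{\mathrm{d}}
\renewcommand{\Re}{\mathbf{Re}}
\renewcommand{\Im}{\mathbf{Im}}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{convthm}{Converse Theorem}
\newtheorem*{maincor}{Corollary}
\newtheorem*{nonumthm}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Sharp Boundary Conditions for Deformations of \\ Minimal
Lagrangian Submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $L$ be a compact minimal Lagrangian submanifold of a Calabi-Yau
manifold of complex dimension $n$, with boundary on an orientable
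submanifold $W$ to which $L$ is nowhere tangent. Suppose that $W$ has
codimension two, that $\omega^{n-1}|_{W}$ does not change sign, and
that no complete curve in $\partial L$ is tangent to the kernel of
$\omega|_{W}$. It is shown that the minimal Lagrangian submanifolds
near $L$ with boundary on $W$ form a manifold of dimension $b^{1}(L)$,
which persists under deformations of $W$ that respect the sign
condition. This covers every symplectic $W$ of codimension two, as
Butscher expected, and also degenerate $W$ for which the boundary
value problem is not elliptic. For $n \geq 3$ the result is sharp. In
codimension two, the two conditions are necessary for well-posedness
under deformations preserving $\omega^{n-1}|_{W}$; and the problem is
well posed under all deformations exactly when $W$ has codimension two
and is symplectic along $\partial L$.
\end{abstract}

\section{Introduction and Statement of Results}

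Let $M$ be a Calabi-Yau manifold of complex dimension $n \geq 2$, with
metric $g$, symplectic form $\omega$, complex structure $J$ and
holomorphic volume form $\alpha$. By the work of Harvey and Lawson
\cite[Section III]{hl}, a connected $n$-dimensional submanifold $L$ of
$M$ is minimal and Lagrangian precisely when
\begin{equation} \label{eqn:minlag}
    \omega|_{L} = 0 \qquad \mbox{and} \qquad
    \Im \big( \me^{-\mi\theta} \alpha \big) \big|_{L} = 0
\end{equation}
for a constant $\theta$, called the \emph{phase}. These equations make
sense for $C^{1}$ submanifolds and will serve as the definition in
that class.

McLean \cite{mclean} proved that the solutions of \eqref{eqn:minlag}
near a closed solution $L$ form a manifold of dimension $b^{1}(L)$.
Hitchin \cite{hitchin} studied the geometry of this manifold, and
Salur \cite{salur} removed the integrability of $J$. When $L$ has a
boundary, a constraint on $\partial L$ is needed to obtain a finite
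dimensional space. The first result of this kind is due to Butscher
\cite{butscher}. Throughout, $N$ denotes the inward unit normal of
$\partial L$ in $L$.

\begin{nonumthm}[Butscher]
Let $L$ be a compact special Lagrangian submanifold of a compact
Calabi-Yau manifold, with boundary on a symplectic submanifold $W$ of
codimension two. Assume that $N$ lies in the symplectic complement
$(TW)^{\omega}$, and that $(TW)^{\omega}$ is a trivial bundle. Then
the minimal Lagrangian submanifolds near $L$ with boundary on $W$ are
parametrized by the harmonic 1-forms on $L$ with Neumann boundary
conditions. If $b^{1}(L) = 0$, a solution persists when $W$ is
slightly deformed.
\end{nonumthm}

Butscher remarked that the hypothesis $N \in (TW)^{\omega}$ ought to
be replaceable by transversality of $N$ and $JN$ to $W$. His theorem
is stated with the original hypotheses in the survey of Kovalev
\cite{kovalev}, who observes that the phase does not vary if $W$ is
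complex. Later work has concerned other situations. Solomon and Yuval
\cite{sy} and Pidaparthy \cite{pid1,pid2} constrain the boundary to a
Lagrangian submanifold, which leads to a Dirichlet problem. Brendle
and Warren \cite{bw} find minimal Lagrangian graphs in $\C^{n}$ with
boundary on the product of the boundaries of two uniformly convex
domains, and in doing so invert an oblique derivative problem with the
phase as an unknown.

The present paper determines which submanifolds $W$ give a good
deformation theory with $H^{1}(L;\R)$ as its parameter space. From now
on, $L$ is a smooth, compact, connected, embedded minimal Lagrangian
submanifold with non-empty boundary; $M$ need not be compact.
Butscher's term \emph{scaffold} will be used in a wider sense than
his.

\begin{defn} \label{defn:scaffold}
A \emph{scaffold} for $L$ is a smooth orientable submanifold $W$ of
$M$ such that $\partial L \subset W$ and $N$ is nowhere tangent to
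$W$. A \emph{characteristic} is a unit speed curve in $\partial L$
whose velocity lies in the kernel of $\omega|_{W}$. A scaffold is
\emph{admissible} if it has codimension two and:
\begin{enumerate}
    \item near $\partial L$, it has an orientation for which
    $\omega^{n-1}|_{W} \geq 0$;
    \item no characteristic is defined on all of $\R$.
\end{enumerate}
\end{defn}

Two more notions are needed. First, on a tubular neighbourhood of $L$
write $\omega = \dif\lambda$ with $\lambda|_{L} = 0$. If $L'$ is the
image of a Lagrangian embedding $f$ near the inclusion of $L$, its
\emph{flux} is the class $[f^{\ast}\lambda] \in H^{1}(L;\R)$. This
does not depend on $\lambda$ or on the parametrization. Its use as a
coordinate goes back to Hitchin \cite{hitchin}; see also \cite{pid2}.
Second, if $W_{0}$ is a compact neighbourhood of $\partial L$ in $W$,
a \emph{deformation} of $W$ is a smooth embedding $j : W_{0}
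\rightarrow M$.

\begin{defn} \label{defn:wellposed}
The pair $(L,W)$ is \emph{well posed} for a class $\mathcal{C}$ of
deformations if, for every sufficiently small $W_{0}$, there are a
$C^{1}$ neighbourhood $\mathcal{U}$ of $L$, a neighbourhood
$\mathcal{B}$ of $0$ in $H^{1}(L;\R)$ and a $C^{\infty}$ neighbourhood
$\mathcal{O}$ of the inclusion of $W_{0}$ with the following
properties.
\begin{enumerate}
    \item For each $j \in \mathcal{O} \cap \mathcal{C}$ and $c \in
    \mathcal{B}$, exactly one minimal Lagrangian submanifold $L(j,c)$
    in $\mathcal{U}$ has boundary on $j(W_{0})$ and flux $c$.
    \item $L(j,c)$ is smooth up to the boundary, and varies smoothly
    along smooth finite dimensional families of pairs $(j,c)$.
\end{enumerate}
\end{defn}

\begin{mainthm}[Boundary Deformation Theorem]
Let $W$ be an admissible scaffold for $L$. Then $(L,W)$ is well posed
for the class of deformations satisfying $j^{\ast}\omega^{n-1} \geq
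0$. In particular, the minimal Lagrangian submanifolds near $L$ with
boundary on $W$ form a smooth manifold of dimension $b^{1}(L)$, on
which the flux is a coordinate chart.
\end{mainthm}

\begin{maincor}[Symplectic Scaffolds]
Let $W$ be any submanifold of codimension two which contains $\partial
L$ and is symplectic along it. Then $(L,W)$ is well posed for the
class of all deformations.
\end{maincor}

\noindent \textsc{Remarks:} The space $H^{1}(L;\R)$ is isomorphic to
the space of harmonic 1-forms with Neumann boundary conditions
\cite{schwarz}. The Corollary therefore removes from Butscher's
theorem the compactness of $M$, both hypotheses on $(TW)^{\omega}$,
and the assumption $b^{1}(L) = 0$. The transversality he proposed
turns out to be automatic. The Main Theorem goes considerably further,
since an admissible scaffold may fail to be symplectic on all of
$\partial L$ except a set of arbitrarily small measure. One price is
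that closeness of scaffolds is measured here in $C^{\infty}$, that is,
in a $C^{k}$ norm with $k$ unspecified, whereas \cite{butscher} uses a
H\"older norm. \medskip

The hypotheses are the best possible, in the following sense.

\begin{convthm}
Let $n \geq 3$ and let $W$ be a scaffold for $L$.
\begin{enumerate}
    \item[(a)] If $W$ has codimension two, then $(L,W)$ is well posed
    for the deformations satisfying $j^{\ast}\omega^{n-1} =
    \omega^{n-1}|_{W_{0}}$ if and only if $W$ is admissible.
    \item[(b)] The pair $(L,W)$ is well posed for all deformations if
    and only if $W$ has codimension two and is symplectic along
    $\partial L$.
\end{enumerate}
\end{convthm}

\noindent \textsc{Further remarks:} The class in (a) contains the
Hamiltonian deformations used in \cite{butscher}. Both parts are false
for $n = 2$, where the problem is elliptic for every scaffold of
codimension two. Examples will show that if either condition in
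Definition \ref{defn:scaffold} is dropped, the space of solutions with
boundary on $W$ itself can be infinite dimensional. \medskip

The proofs reduce \eqref{eqn:minlag} to a fully nonlinear elliptic
equation with a nonlinear first order boundary condition, whose
direction is tangent to $\partial L$ exactly where $W$ is not
symplectic. Its linearization is Poincar\'e's degenerate oblique
derivative problem. That linear problem has a classical theory, due to
H\"ormander \cite{hor66}, Egorov and Kondrat'ev \cite{ek}, Winzell
\cite{winzell} and others; see also \cite{lerner,pal}. Nonlinear
variants are studied in \cite{godin,pp,pk}. Three ideas are taken from
this theory: the sign and non-trapping conditions on the boundary
vector field, the maximum principle along its orbits, and the device
of estimating the derivative in its direction by means of a Dirichlet
problem. The linearized operator loses a derivative when $n \geq 3$,
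so the Implicit Function Theorem does not apply directly. It is
replaced by a weighted estimate for the nonlinear problem, proved in
full below. The Converse Theorem uses the Moyer--H\"ormander theorem
on condition $(\Psi)$.

Section \ref{sect:formulating} derives the boundary value problem and
expresses admissibility in terms of it. Section \ref{sect:proof}
proves the Main Theorem and its Corollary. Section \ref{sect:scaffold}
proves the Converse Theorem and gives the examples.

\section{Formulating the Boundary Value Problem}
\label{sect:formulating}

\subsection{Introduction}

Multiply $\alpha$ by a constant so that $L$ has phase zero; then
$\Re\,\alpha$ orients $L$. In a cotangent neighbourhood of $L$, nearby
Lagrangian submanifolds are graphs of closed 1-forms. The domain of
such a form will generally move with the submanifold. The first task
is to choose the neighbourhood so that every Lagrangian submanifold
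with boundary on $W$ is a graph over $L$ itself. Points of a cotangent
bundle are written $(x,p)$.

\subsection{Constructing Coordinates Adapted to a Scaffold}

\begin{lemma} \label{lemma:coords}
Let $W$ be a scaffold for $L$. There are an open Lagrangian
submanifold $\tilde{L} \supset L$ and a symplectic identification of
neighbourhoods of $L$ in $M$ and in $T^{\ast}\tilde{L}$, equal to the
identity on $L$, with the following properties.
\begin{enumerate}
    \item Near $\partial L$, the scaffold lies in the hypersurface $S
    = T^{\ast}L|_{\partial L}$.
    \item For each deformation $j$ near the inclusion, there is a
    Hamiltonian diffeomorphism $\chi_{j}$, supported in the
    neighbourhood, such that $\chi_{j}^{-1}(j(W_{0}))$ lies in $S$
    within a fixed neighbourhood of $\partial L$. It depends
    continuously on $j$ and smoothly on parameters, and it is the
    identity when $j$ is the inclusion.
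\end{enumerate}
\end{lemma}

\begin{proof}
The covector $\omega(N,\cdot)$ annihilates $TL$. Hence there is a
function $H$ near $\partial L$ which vanishes on $L$ and whose
Hamiltonian vector field $X_{H}$ equals $N$ along $\partial L$. This
field is tangent to $L$, and the flow-out of the isotropic submanifold
$\partial L \subset \{H = 0\}$ is Lagrangian. Attaching it to $L$
produces $\tilde{L}$. Begin with any identification given by the
Lagrangian Neighbourhood Theorem \cite{mcduff}.

Since $N$ is not tangent to $W$, there is a function $\rho$ near
$\partial L$ with $\rho|_{W} = 0$ and $\dif\rho(N) = 1$. Put $s =
\rho|_{\tilde{L}}$, and regard $s$ also as a function on
$T^{\ast}\tilde{L}$, so that $S = \{s = 0\}$. Use $s$ as a collar
coordinate with $\partial_{s} = N$ on $\partial L$, and let $\sigma =
p(\partial_{s})$.

For $0 \leq \tau \leq 1$ set $\rho_{\tau} = s + \tau(\rho - s)$. As
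$\partial_{s}\rho_{\tau} \neq 0$ near $\partial L$, the field
$X_{\rho_{\tau}}$ is transverse to $\{\sigma = 0\}$ there. The
equation
\begin{equation} \label{eqn:moser}
    \dif\rho_{\tau}(X_{K_{\tau}}) = s - \rho , \qquad
    K_{\tau}|_{\{\sigma = 0\}} = 0
\end{equation}
is an ordinary differential equation for $K_{\tau}$ along the orbits
of $X_{\rho_{\tau}}$, so it has a unique solution near $\partial L$.
Multiply $K_{\tau}$ by a cut-off function and let $\chi_{\tau}$ be the
resulting Hamiltonian flow. By \eqref{eqn:moser}, $\rho_{\tau} \circ
\chi_{\tau}$ is independent of $\tau$ along trajectories that stay
where the cut-off equals one. On $\tilde{L} \subset \{\sigma = 0\}$
one has $s = \rho$, so $K_{\tau}$ and $\dif K_{\tau}$ vanish there.
Thus $\chi_{\tau}$ fixes $\tilde{L}$, and $\rho \circ \chi_{1} = s$
near $\partial L$. Composing the identification with $\chi_{1}$ gives
(1).

For (2), write $j = \exp Y$ and apply a fixed linear extension
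operator to the vector field $Y$. This gives a diffeomorphism
$\hat{\jmath}$ of $M$ near the identity which agrees with $j$ on a
smaller neighbourhood of $\partial L$ in $W$. Repeat the construction
above with $\rho = s \circ \hat{\jmath}^{-1}$. Now $\rho - s$ and
$K_{\tau}$ are $C^{\infty}$ small, so trajectories starting in a fixed
neighbourhood of $\partial L$ stay where the cut-off equals one. Take
$\chi_{j} = \chi_{1}$.
\end{proof}

Suppose a Lagrangian submanifold is $C^{1}$ near $L$ and has boundary
in $S$. Its projection to $\tilde{L}$ is an embedding near the
inclusion which sends the boundary to $\partial L$, so the image is
$L$. The submanifold is therefore the graph of a $C^{1}$ small closed
1-form $\eta$ on $L$, and its flux is $[\eta]$. The maps $\chi_{j}$ do
not change the flux, because they are Hamiltonian.

\subsection{Imposing Boundary Conditions with a Scaffold}

Near $\partial L$, the scaffold is a submanifold of $S$ containing the
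zero section, so it fibres over $\partial L$. Its vertical tangent
space along the zero section is the annihilator of the bundle
\[
    D = TL|_{\partial L} \cap (TW)^{\omega} ,
\]
whose rank is one less than the codimension of $W$.

For the rest of this section, let $W$ have codimension two. Since $L$,
$\partial L$ and $W$ are orientable, $D$ is spanned by a vector field
\[
    \xi = aN + X , \qquad X \mbox{ tangent to } \partial L .
\]
Butscher's hypothesis is the case $\xi = N$. Choose a section $\beta$
of $S$ with $\beta(\xi) = 1$. Near the zero section of $S$ there is a
unique smooth function $G_{0}$ such that
\begin{equation} \label{eqn:G}
    W = \{G_{0} = 0\} \qquad \mbox{and} \qquad
    G_{0}(x, p + t\beta) = G_{0}(x,p) + t .
\end{equation}
Write $G_{p}$ for the fibre derivative of a function $G$ on $S$; it
takes values in $TL$. Then $(G_{0})_{p}(x,0) = \xi$.

\begin{prop} \label{prop:pfaffian}
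Let $W' = \{G = 0\}$ be a hypersurface in $S$, with $G_{p} \neq 0$.
Then
\begin{equation} \label{eqn:pfaffian}
    \omega^{n-1}|_{W'} = \langle G_{p}, N \rangle \, \nu ,
\end{equation}
where $\nu$ is a volume form on $W'$. The translation $(x,p) \mapsto
(x, p + z(x))$ by any section $z$ of $S$ preserves
$\omega^{n-1}|_{S}$. The characteristics of $W$ are, up to
parametrization, the orbit segments of $X$ contained in $\{a = 0\}$.
\end{prop}

\begin{proof}
The form $\omega^{n-1}|_{S}$ is the pull-back of the symplectic volume
form of $T^{\ast}\partial L$ under the restriction of covectors. Fibre
translations preserve that volume form, which proves the second claim.
Moreover, $\omega^{n-1} \wedge \dif\sigma$ is a volume form on $S$,
and $\omega^{n-1} \wedge \dif G = \langle G_{p}, N \rangle \,
\omega^{n-1} \wedge \dif\sigma$. This gives \eqref{eqn:pfaffian}, with
$\nu$ defined by $\nu \wedge \dif G = \omega^{n-1} \wedge \dif\sigma$.
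Finally, a vector tangent to $\partial L$ is in the kernel of
$\omega|_{W}$ exactly when it lies in $D$.
\end{proof}

By \eqref{eqn:G}, $(G_{0})_{p}$ is invariant under translation along
$\beta$, so each value it takes near the zero section is taken on $W$.
Consequently, after changing the sign of $\xi$ on some components of
$\partial L$, condition (1) of Definition \ref{defn:scaffold} says
that $\langle (G_{0})_{p}, N \rangle \geq 0$ near the zero section of
$S$. In particular $a \geq 0$. Condition (2) enters through the next
lemma.

\begin{lemma} \label{lemma:escape}
If $W$ is admissible, there is a function $\varphi \in C^{\infty}(L)$
with $\xi\varphi > 0$ on $\partial L$.
\end{lemma}

\begin{proof}
Let $\psi_{t}$ be the flow of $X$. If a forward orbit stayed in the
compact set $\{a = 0\}$, on which $X \neq 0$, its limit set would
contain a complete characteristic. So every forward orbit meets $\{a >
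0\}$. By compactness there is $T$ with $\int_{0}^{T} a \circ \psi_{t}
\, \dif t > 0$ everywhere. Choose $\varphi$ so that, on $\partial L$,
\[
    \varphi = \int_{0}^{T} (T - t) \, a \circ \psi_{t} \, \dif t
    \qquad \mbox{and} \qquad N\varphi = T .
\]
Integration by parts gives $X\varphi = -Ta + \int_{0}^{T} a \circ
\psi_{t} \, \dif t$. Hence $\xi\varphi = \int_{0}^{T} a \circ \psi_{t}
\, \dif t > 0$.
\end{proof}

\section{Proof of the Main Theorem}
\label{sect:proof}

\subsection{Defining the Differential Operator}

For $R > 0$, let $\mathcal{K}_{R}$ be the set of triples $(x,p,r)$
with $x \in L$, $p \in T_{x}^{\ast}L$, $r \in \mathrm{Sym}^{2}
T_{x}^{\ast}L$ and $|p|, |r| \leq R$. The phase of the graph of a
small closed 1-form $\eta$ is $F_{0}(x, \eta, \nabla\eta)$, where
$F_{0}$ is a smooth function with $F_{0}(x,0,0) = 0$. By McLean's
calculation \cite{mclean}, its linearization at $\eta = 0$ is $\pm
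\mathrm{div}\,\eta$; the tangential part of the variation contributes
nothing, because the phase of $L$ is constant. Change the sign of
$F_{0}$ if necessary, so that the linearization on exact forms is
$\Delta = \mathrm{div}\,\nabla$.

Let $W$ be admissible and fix $\varphi$ as in Lemma
\ref{lemma:escape}. Functions on $S$ are extended over $L$ by a fixed
linear extension operator, and $N$ is extended to a vector field on
$L$. The problem to be studied has the form
\begin{equation} \label{eqn:bvp}
    F(x, \dif u, \nabla^{2}u) = \theta \ \mbox{ in } L , \qquad
    G(x, \dif u) = 0 \ \mbox{ on } \partial L , \qquad
    \int_{L} u = 0 ,
\end{equation}
where both $u$ and the constant $\theta$ are unknown. Given $\kappa >
0$, call a pair $(F,G)$ of smooth functions on $\mathcal{K}_{R}$, with
$G$ independent of $r$, \emph{regular} if
\begin{equation} \label{eqn:regular}
    F_{r} \geq \kappa g^{-1} \mbox{ everywhere}, \qquad
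    \dif\varphi(G_{p}) \geq \kappa \ \mbox{ and } \
    \langle G_{p}, N \rangle \geq 0 \mbox{ over } \partial L .
\end{equation}
These conditions are convex. Fix $\kappa$ and $R$ so small that
$(F_{0},G_{0})$ is regular on $\mathcal{K}_{2R}$, with the first two
inequalities strict.

\begin{thm} \label{thm:bvp}
There is a neighbourhood $\mathcal{N}$ of $(F_{0},G_{0})$ in
$C^{\infty}(\mathcal{K}_{R})^{2}$ such that, for each regular $(F,G)
\in \mathcal{N}$, problem \eqref{eqn:bvp} has exactly one solution
with $u \in C^{2}(L)$ and $|\dif u|, |\nabla^{2}u| \leq R$. The
solution is smooth, it tends to zero in $C^{\infty}$ as $(F,G)
\rightarrow (F_{0},G_{0})$, and it varies smoothly along smooth finite
dimensional families of regular pairs in $\mathcal{N}$.
\end{thm}

The proof occupies the next three subsections.

\subsection{Analysis of the Linearized Operator}

\begin{lemma} \label{lemma:max}
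Let $\mathcal{L} = A^{ik}\nabla_{i}\nabla_{k} + A^{i}\nabla_{i}$ have
continuous coefficients on $L$, with $A^{ik}$ positive definite. Let
$b$ be a continuous section of $TL|_{\partial L}$ with $\langle b, N
\rangle \geq 0$ and $b\varphi > 0$. If $v \in C^{2}(L)$ satisfies
$\mathcal{L}v = \vartheta$ for a constant $\vartheta$, and $bv = 0$ on
$\partial L$, then $v$ is constant and $\vartheta = 0$.
\end{lemma}

\begin{proof}
Replacing $v$ by $-v$ if necessary, assume $\vartheta \geq 0$. Suppose
that $v$ is not constant. By the strong maximum principle and the Hopf
lemma \cite[Section 3.2]{gt}, the set $Z$ where $v$ is maximal lies in
$\partial L$, and $Nv < 0$ on $Z$. The tangential derivatives of $v$
vanish on $Z$, so $bv = 0$ forces $\langle b, N \rangle = 0$ there.

Let $x$ maximize $\varphi$ on $Z$. By Peano's theorem, the tangential
part of $b$ has an integral curve starting at $x$. Along this curve
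the derivative of $v$ is $-\langle b, N \rangle Nv$, which is
non-negative for a short time. The curve therefore stays in $Z$ for a
short time. But the initial derivative of $\varphi$ along it is
$b\varphi(x) > 0$, contradicting the choice of $x$.
\end{proof}

The difference of two solutions of \eqref{eqn:bvp} satisfies a linear
problem whose coefficients are averages of $F_{r}$, $F_{p}$ and
$G_{p}$ along the segment joining them. Lemma \ref{lemma:max} thus
proves the uniqueness assertion of Theorem \ref{thm:bvp}, for every
regular pair.

\subsection{A Priori Estimates}

Put $m = n + 5$ and $\|u\|_{C^{m}} = \max_{i \leq m} \sup
|\nabla^{i}u|$. The point of the following estimate is that it
requires no positive lower bound for $\langle G_{p}, N \rangle$. In
it, $R$ may be any positive number.

\begin{prop} \label{prop:apriori}
Let $(F,G)$ range over a $C^{\infty}$ bounded set of regular pairs on
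$\mathcal{K}_{R}$. Then the smooth solutions of \eqref{eqn:bvp} with
$\|u\|_{C^{m}} \leq R$ form a bounded subset of $C^{\infty}(L)$.
\end{prop}

\begin{proof}
By induction, it suffices to show for $k \geq n + 6$ that a bound for
$\|u\|_{H^{k-1}}$ implies a bound for $\|u\|_{H^{k}}$. Let $U =
\nabla^{k}u$, and for $\mu \geq 1$ let $\|\cdot\|_{\mu} =
\|\me^{\mu\varphi}\,\cdot\,\|_{L^{2}(L)}$. Constants $C$ may depend on
$k$, $R$, the set of pairs and the bound for $\|u\|_{H^{k-1}}$, but
not on $\mu$. Constants $C_{\mu}$ may also depend on $\mu$.

Call an expression a \emph{remainder} if it is a finite sum of terms,
each a bounded coefficient times a possibly empty product of
derivatives of $u$ of orders $i_{1} \geq i_{2} \geq \cdots \geq 3$,
where
\[
    i_{1} \leq k \qquad \mbox{and} \qquad
    \sum_{l} (i_{l} - 2) \leq k - 1 .
\]
In such a term $i_{2} \leq (k+3)/2 < k - 1 - n/2$. By the Sobolev
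inequality, all factors but the first are uniformly bounded. Hence
every remainder $E$ satisfies
\begin{equation} \label{eqn:remainder}
    \|E\|_{\mu} \leq C\|U\|_{\mu} + C_{\mu} ,
\end{equation}
and $\|E\|_{L^{2}} \leq C$ if no derivative of order $k$ occurs.

Set
\[
    A^{il} = F_{r_{il}}(x, \dif u, \nabla^{2}u) , \qquad
    \mathcal{A} = A^{il}\nabla_{i}\nabla_{l} , \qquad
    b = G_{p}(x, \dif u) .
\]
Both $A^{il}$ and $b$ are bounded in $C^{1}$. In particular,
$b\varphi \geq \kappa/2$ on a collar $V$ of $\partial L$ of fixed
width.

\smallskip \noindent \textsc{Step 1:} Differentiate the equation in
local coordinates. If $|\gamma| = k - 2$, this shows that
$\mathcal{A}\partial^{\gamma}u$ is a remainder containing no
derivative of order $k$. The interior $H^{2}$ estimate gives
\begin{equation} \label{eqn:interior}
    \|U\|_{L^{2}(L \setminus V)} \leq C .
\end{equation}

\smallskip \noindent \textsc{Step 2:} The function $w = G(x, \dif u)$
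vanishes on $\partial L$. The third derivatives of $u$ enter
$\mathcal{A}w$ only through $A^{il}\nabla_{b}\nabla_{i}\nabla_{l}u$,
and the once differentiated equation expresses this quantity in terms
of $x$, $\dif u$ and $\nabla^{2}u$. Therefore
\[
    \mathcal{A}w = Q(x, \dif u, \nabla^{2}u) ,
\]
where $Q$ ranges over a $C^{\infty}$ bounded set.

It follows that $\mathcal{A}\partial^{\gamma}w$ is a remainder
whenever $|\gamma| = k - 2$. Indeed, $\partial^{\gamma}Q$ is a
remainder. The commutator terms have the form $\partial^{\gamma'}A \,
\partial^{\gamma''}w$, up to smooth factors, with $|\gamma'| \leq k -
2$, $1 \leq |\gamma''| \leq k - 1$ and $|\gamma'| + |\gamma''| \leq
k$. By the chain rule they are remainders too.

Cover $L$ by finitely many charts, flattening $\partial L$ in the
boundary charts, and let $\psi$ be a member of a subordinate partition
of unity. Take $|\gamma| = k - 2$, with $\gamma$ tangential if the
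chart is a boundary chart. Then $y = \me^{\mu\varphi} \psi \,
\partial^{\gamma}w$ vanishes on $\partial L$, so \cite[Theorem
8.12]{gt}
\[
    \|y\|_{H^{2}} \leq C \big( \|\mathcal{A}y\|_{L^{2}} +
    \|y\|_{L^{2}} \big) .
\]
Terms in which a derivative falls on $\me^{\mu\varphi}\psi$ involve at
most $k - 1$ derivatives of $w$. Together with \eqref{eqn:remainder},
this yields
\begin{equation} \label{eqn:wlocal}
    \|\psi \, \partial^{\delta}w\|_{\mu} \leq C\|U\|_{\mu} + C_{\mu}
    \big( 1 + \|w\|_{H^{k-1}} \big)
\end{equation}
for every $\delta$ of length $k$ with at most two normal derivatives
(every $\delta$ of length $k$, in an interior chart). The coefficient
of the second normal derivative in $\mathcal{A}$ is bounded below, and
$\mathcal{A}\partial^{\gamma}w$ is a remainder for all $\gamma$ of
length $k - 2$. Induction on the number of normal derivatives
therefore extends \eqref{eqn:wlocal} to all $\delta$ of length $k$.

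Sum over the charts. Since $w$ is bounded, interpolation gives
$C_{\mu}\|w\|_{H^{k-1}} \leq \frac{1}{2}\|\nabla^{k}w\|_{\mu} +
C_{\mu}'$. Hence $\|\nabla^{k}w\|_{\mu} \leq C\|U\|_{\mu} + C_{\mu}$.
By the chain rule, $\nabla^{k}w - \nabla_{b}U$ is a remainder, and so
\begin{equation} \label{eqn:transport}
    \|\nabla_{b}U\|_{\mu} \leq C\|U\|_{\mu} + C_{\mu} .
\end{equation}

\smallskip \noindent \textsc{Step 3:} The divergence theorem and the
sign condition in \eqref{eqn:regular} give
\[
    \int_{L} \me^{2\mu\varphi} \Big( (2\mu \, b\varphi +
    \mathrm{div}\,b) |U|^{2} + 2\langle U, \nabla_{b}U \rangle \Big)
    = -\int_{\partial L} \me^{2\mu\varphi} |U|^{2} \langle b, N
    \rangle \leq 0 .
\]
Use $b\varphi \geq \kappa/2$ on $V$, the bound \eqref{eqn:interior}
outside $V$, and \eqref{eqn:transport}. The result is
\[
    \mu\kappa \|U\|_{\mu}^{2} \leq C\|U\|_{\mu}^{2} +
    C_{\mu}\|U\|_{\mu} + C_{\mu} .
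\]
Fixing $\mu$ with $\mu\kappa > C$ bounds $U$ in $L^{2}$.
\end{proof}

\subsection{Solving the Boundary Value Problem}

\begin{proof}[Proof of Theorem \ref{thm:bvp}]
Suppose regular pairs converge to $(F_{0},G_{0})$, and $u_{i}$ are
corresponding smooth solutions with $\|u_{i}\|_{C^{m}} \leq R$. By
Proposition \ref{prop:apriori}, every subsequence has a further
subsequence converging in $C^{\infty}$. The limit solves
\eqref{eqn:bvp} for $(F_{0},G_{0})$, so it is zero by uniqueness. Thus
$u_{i} \rightarrow 0$ in $C^{\infty}$. It follows that there is a
convex open neighbourhood $\mathcal{N}$ of $(F_{0},G_{0})$, on which
the first two inequalities of \eqref{eqn:regular} hold, such that
smooth solutions for regular pairs in $\mathcal{N}$ satisfy
\begin{equation} \label{eqn:gap}
    \|u\|_{C^{m}} \leq R \quad \Longrightarrow \quad
    \|u\|_{C^{m}} \leq R/2 .
\end{equation}

\smallskip \noindent \textsc{Existence:} Let $(F,G) \in \mathcal{N}$
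be regular. For small $\varepsilon > 0$, the pairs
\[
    \big( (1-\tau)F_{0} + \tau F , \ (1-\tau)G_{0} + \tau G +
    \varepsilon \, p(N) \big) , \qquad 0 \leq \tau \leq 1 ,
\]
are regular, lie in $\mathcal{N}$, and have strictly oblique boundary
conditions. Let $I$ be the set of $\tau$ for which there is a smooth
solution with $\|u\|_{C^{m}} \leq R$. It contains $0$, where $u = 0$,
and it is closed by Proposition \ref{prop:apriori}.

At a solution, the linearization is $(v,\vartheta) \mapsto
(\mathcal{L}v - \vartheta, bv)$, regarded as a map
\[
    \Big\{ v \in C^{m,1/2}(L) : \int_{L} v = 0 \Big\} \times \R
    \longrightarrow C^{m-2,1/2}(L) \times C^{m-1,1/2}(\partial L) .
\]
By Schauder theory for the oblique derivative problem \cite[Section
6.7]{gt}, it is Fredholm. Its index is zero, since it can be deformed
through oblique problems to the Neumann problem for $\Delta$. It is
injective by Lemma \ref{lemma:max}, and hence invertible. The Implicit
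Function Theorem, Schauder regularity and \eqref{eqn:gap} show that
$I$ is open. So $1 \in I$, which gives a solution $u_{\varepsilon}$
for the pair $(F, G + \varepsilon \, p(N))$.

By Proposition \ref{prop:apriori}, the $u_{\varepsilon}$ are bounded
in $C^{\infty}$. A subsequence converges as $\varepsilon \rightarrow
0$ to a smooth solution for $(F,G)$ with $\|u\|_{C^{m}} \leq R$. The
first paragraph shows that this solution tends to zero as $(F,G)
\rightarrow (F_{0},G_{0})$.

\smallskip \noindent \textsc{Smooth dependence:} Let $(F_{t},G_{t})$
be a smooth family of regular pairs in $\mathcal{N}$, with $t$ in a
closed ball. For small $\varepsilon > 0$, the solutions
$u_{t,\varepsilon}$ are smooth in $(t,x)$, by the Implicit Function
Theorem and uniqueness. They are bounded in $C^{\infty}(L)$ uniformly
in $t$ and $\varepsilon$. Let $(\mathcal{L},b)$ range over the
linearizations at these solutions, and consider smooth solutions of
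\begin{equation} \label{eqn:linear}
    \mathcal{L}v - f = \vartheta , \qquad bv - h = 0 \mbox{ on }
    \partial L , \qquad \int_{L} v = 0 .
\end{equation}

If $f$ and $h$ are bounded in $C^{\infty}$, then so are $v$ and
$\vartheta$. Indeed, \eqref{eqn:linear} is an instance of
\eqref{eqn:bvp} with a regular pair, so by Proposition
\ref{prop:apriori} it suffices to bound $\|v\|_{C^{m}}$. If this norm
tended to infinity along a sequence, divide $v$, $\vartheta$, $f$ and
$h$ by it. By Proposition \ref{prop:apriori}, a subsequence of the
rescaled solutions and of the coefficients would converge in
$C^{\infty}$. The limit would be a non-zero solution, with integral
zero, of a homogeneous problem covered by Lemma \ref{lemma:max}. This
is impossible.

Each derivative of $u_{t,\varepsilon}$ in $t$ satisfies
\eqref{eqn:linear}, with $f$ and $h$ determined by derivatives of
lower order in $t$. By induction, all derivatives of
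$u_{t,\varepsilon}$ in $(t,x)$ are bounded independently of
$\varepsilon$. A subsequence thus converges smoothly in $(t,x)$ as
$\varepsilon \rightarrow 0$, and by uniqueness its limit is the
solution for $(F_{t},G_{t})$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Fix $W_{0}$, and take $R$ small relative to it. Choose smooth closed
1-forms $\eta_{c}$ representing the classes $c \in H^{1}(L;\R)$ and
depending linearly on $c$. Let $j$ be a deformation near the inclusion
with $j^{\ast}\omega^{n-1} \geq 0$.

Near $\partial L$, the submanifold $\chi_{j}^{-1}(j(W_{0}))$ is a
hypersurface of $S$ close to $W$. It is the zero set of a function
$G_{j}$ near $G_{0}$, normalized as in \eqref{eqn:G}. Since $\chi_{j}$
is symplectic, \eqref{eqn:pfaffian} and the normalization give
$\langle (G_{j})_{p}, N \rangle \geq 0$ for $|p| \leq 2R$. Define
$F_{j}$ in the same way as $F_{0}$, using $\chi_{j}^{\ast}\alpha$ in
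place of $\alpha$. For $j$ near the inclusion and $c$ small, the pair
\[
    F(x,p,r) = F_{j}(x, p + \eta_{c}, r + \nabla\eta_{c}) , \qquad
    G(x,p) = G_{j}(x, p + \eta_{c})
\]
is regular and lies in $\mathcal{N}$. It depends continuously on
$(j,c)$ and smoothly on parameters.

Choose $\mathcal{U}$ and $\mathcal{O}$ so small that the following
holds. If $L' \in \mathcal{U}$ is Lagrangian, with boundary on
$j(W_{0})$ and flux $c$, then $\chi_{j}^{-1}(L')$ is the graph of
$\eta_{c} + \dif u$ with $u \in C^{2}(L)$, $\int_{L} u = 0$ and $|\dif
u|, |\nabla^{2}u| \leq R$. The minimal Lagrangian submanifolds in
question then correspond to solutions of \eqref{eqn:bvp}. By Theorem
\ref{thm:bvp} there is exactly one solution, and it has the required
smoothness. It gives a member of $\mathcal{U}$ once $\mathcal{O}$ and
$\mathcal{B}$ are small enough.
\end{proof}

\begin{proof}[Proof of the Corollary]
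Along $\partial L$, the space $T\partial L$ is Lagrangian in the
symplectic space $TW$. Any combination of $N$ and $JN$ is
$\omega$-orthogonal to $T\partial L$. If it were tangent to $W$, it
would lie in $T\partial L$, and so would vanish. Thus $N$ and $JN$
span a complement of $TW$. Near $\partial L$ the form $\omega^{n-1}$
orients $W$, and there are no characteristics. A neighbourhood of
$\partial L$ in $W$ is therefore an admissible scaffold. For small
$W_{0}$, every $j$ near the inclusion has $j^{\ast}\omega^{n-1} > 0$,
and the Main Theorem applies.
\end{proof}

\noindent \textsc{Note:} The form $\alpha$ entered the proof only
through the ellipticity of $F_{0}$. The Main Theorem therefore holds
for Lagrangian submanifolds of constant phase in almost Calabi-Yau
manifolds and in the setting of \cite{salur}, and $\alpha$ may be
varied along with $W$.

\section{Deformations of the Scaffold}
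\label{sect:scaffold}

The `if' parts of the Converse Theorem follow from the Main Theorem
and the Corollary. For the `only if' parts, assume that $(L,W)$ is
well posed for one of the two classes $\mathcal{C}$ in the statement,
and take $W_{0} \subset S$. All the deformations used below remain
inside $S$. For a section $z$ of $S$, write $W' + z$ for the fibrewise
translate of $W'$. By Proposition \ref{prop:pfaffian}, both classes
are closed under small translations.

One construction will be used twice. The linearization of $F_{0}$ is
$\Delta$, so the Implicit Function Theorem solves the Dirichlet
problem
\begin{equation} \label{eqn:dirichlet}
    F_{0}(x, \dif u, \nabla^{2}u) = \theta , \qquad
    u|_{\partial L} = h
\end{equation}
for all small $\theta$ and $h$, with smooth dependence on the data.

\begin{lemma} \label{lemma:linear}
Let $j \in \mathcal{C}$ be sufficiently near the inclusion, and
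suppose that $W' = j(W_{0})$ satisfies $\partial L \subset W' \subset
S$. Let $D'$ be the bundle associated with $W'$ as $D$ is with $W$.
\begin{enumerate}
    \item For every section $z$ of $S$, there is $v \in C^{\infty}(L)$
    such that $\Delta v$ is constant and $\dif v = z$ on $D'$.
    \item If $W$ has codimension two, every $v \in C^{\infty}(L)$ with
    $\Delta v$ constant and $\dif v = 0$ on $D'$ is constant.
\end{enumerate}
\end{lemma}

\begin{proof}
By uniqueness, $L(j,0) = L$. The solutions of flux zero with boundary
on $W' + tz$ are therefore the graphs of a smooth family $\dif u_{t}$
with $u_{0} = 0$. Their phases are constant, and $\dif u_{t} - tz \in
W'$ along $\partial L$. Differentiating at $t = 0$ proves (1).

For (2), let $\Delta v = \vartheta$, and let $G'$ and $\beta'$
describe $W'$ as in \eqref{eqn:G}. Let $u_{t}$ solve
\eqref{eqn:dirichlet} with data $t\vartheta$ and $tv|_{\partial L}$.
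Then $u_{t} = tv + O(t^{2})$. Since $\dif v$ vanishes on $D'$, one has
$G'(x, \dif u_{t}) = t^{2}h_{t}$ on $\partial L$ for a smooth family
$h_{t}$.

Consider the two-parameter family of scaffolds $W' + \tau h_{t}\beta'
= \{G' = \tau h_{t}\}$. Its solutions of flux zero are the graphs of a
smooth family $\dif u_{t,\tau}$, and $\dif u_{t,0} = 0$. The graph of
$\dif u_{t}$ is a solution of flux zero for $\tau = t^{2}$. By
uniqueness, $\dif u_{t} = \dif u_{t,t^{2}} = O(t^{2})$. Hence $\dif v
= 0$.
\end{proof}

The following is a special case of the theorem of Moyer and
H\"ormander on the necessity of condition $(\Psi)$ \cite[Corollary
26.4.8]{hor4}.

\begin{thm} \label{thm:psi}
Let $P$ be a classical pseudodifferential operator on a closed
manifold, with principal symbol $\sigma_{P}$. Suppose that $Pu = f$
has a distribution solution for every $f$ in a subspace of finite
codimension in $C^{\infty}$. Then, for any constant $q \in \C
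\setminus \{0\}$, the function $\Im(q\sigma_{P})$ does not change sign
from $-$ to $+$ in the positive direction along a null
bicharacteristic of $\Re(q\sigma_{P})$.
\end{thm}

\begin{prop} \label{prop:necessary}
Let $n \geq 3$, and let $\xi = aN + X$ be a nowhere vanishing vector
field along $\partial L$. Suppose that for every $h \in
C^{\infty}(\partial L)$ there is a smooth $v$, unique up to a
constant, such that $\Delta v$ is constant and $\xi v = h$. Then no
complete orbit of $X$ lies in $\{a = 0\}$. Moreover, on each component
of $\partial L$, the function $a$ is not identically zero and does not
change sign.
\end{prop}

\begin{proof}
Take $h = 1$. Along an orbit of $X$ in $\{a = 0\}$, the bounded
function $v$ increases at unit rate. This proves the first assertion,
and shows that $a$ vanishes identically on no component.

For $y \in C^{\infty}(\partial L)$, let $Ey$ be its harmonic extension
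and put $\Lambda y = -N(Ey)$. The Dirichlet-to-Neumann operator
$\Lambda$ is a classical pseudodifferential operator with principal
symbol $|\zeta|$. Hence $Py = \xi(Ey) = Xy - a\Lambda y$ has principal
symbol
\[
    \sigma_{P} = \mi\,\zeta(X) - a|\zeta| , \qquad
    \zeta \in T^{\ast}\partial L \setminus 0 .
\]
Let $v_{0}$ solve $\Delta v_{0} = 1$ with zero boundary values. Every
$v$ with constant Laplacian has the form $Ey + \vartheta v_{0}$. The
hypothesis thus says that
\[
    (y, \vartheta) \longmapsto Py + \vartheta \, \xi v_{0}
\]
is a bijection from $\{y : \int_{\partial L} y = 0\} \times \R$ onto
$C^{\infty}(\partial L)$. In particular, the range of $P$ has
codimension one.

By the open mapping theorem the inverse is continuous. Its first
component $T$ satisfies $TPy = y - \bar{y}$, where $\bar{y}$ is the
mean value of $y$. If $f$ is smooth and has mean value zero, the
distribution $u : h \mapsto \int_{\partial L} f \, Th$ therefore
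solves $P^{\ast}u = f$. So Theorem \ref{thm:psi} applies both to $P$
and to $P^{\ast}$. Now
\[
    -\mi\,\sigma_{P} = \zeta(X) + \mi\,a|\zeta| , \qquad
    \mi\,\sigma_{P^{\ast}} = \zeta(X) - \mi\,a|\zeta| .
\]
Because $\dim \partial L \geq 2$, every orbit of $X$ lifts to a null
bicharacteristic of $\zeta(X)$. Consequently $a$ changes sign in
neither direction along any orbit of $X$.

The union of the orbits meeting $\{a > 0\}$ and the union of those
meeting $\{a < 0\}$ are thus disjoint open sets. By the first
assertion they cover $\partial L$, so each component lies in one of
them.
\end{proof}

\begin{proof}[Proof of the Converse Theorem]
(a) Apply Lemma \ref{lemma:linear} and Proposition
\ref{prop:necessary} to $W$ itself. There is no complete
characteristic, and the sign of $\xi$ can be chosen so that $a \geq
0$, with $a > 0$ somewhere on each component of $\partial L$.

Suppose that $\langle (G_{0})_{p}, N \rangle < 0$ at points
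$(x_{i},p_{i}) \in W$ with $p_{i} \rightarrow 0$. Choose sections
$z_{i}$ of $S$ with $z_{i}(x_{i}) = p_{i}$ and $z_{i} \rightarrow 0$
in $C^{\infty}$. After subtracting $G_{0}(x,z_{i})\beta$ from $z_{i}$,
one may assume that $z_{i}$ takes values in $W$. The translate $W_{0}
- z_{i}$ then contains $\partial L$, and its bundle $D'$ is spanned by
$(G_{0})_{p}(x,z_{i}(x))$. The normal component of this field is
negative at $x_{i}$. For large $i$ it is also positive somewhere on
every component of $\partial L$. This contradicts Lemma
\ref{lemma:linear} and Proposition \ref{prop:necessary}. Hence
$\langle (G_{0})_{p}, N \rangle \geq 0$ on $W$ near $\partial L$, and
$W$ is admissible by \eqref{eqn:pfaffian}.

(b) Fibrewise linear automorphisms of $S$ near the identity are now
allowed as deformations. They fix $\partial L$, and they carry $D$ to
any prescribed nearby subbundle.

Suppose that $W$ has codimension one. Then it is open in $S$, and
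every small solution of \eqref{eqn:dirichlet} gives a minimal
Lagrangian submanifold of flux zero with boundary on $W$. Uniqueness
fails.

Suppose that $W$ has codimension at least three. After a small
deformation, $D$ has independent sections $\xi_{1}$ and $\xi_{2}$ near
some point $x_{0}$, with $\xi_{1}$ transverse to $\partial L$. By
Lemma \ref{lemma:linear}, for every smooth $h$ there is $v$ with
$\Delta v = \vartheta$, such that $\xi_{1}v = 0$ and $\xi_{2}v = h$ on
a fixed neighbourhood of $x_{0}$ in $\partial L$. Local Schauder
estimates for the oblique condition $\xi_{1}v = 0$ give
\[
    |\nabla^{k}h(x_{0})| \leq C_{k} \big( \|v\|_{C^{0}} + |\vartheta|
    \big) \qquad \mbox{for all } k ,
\]
with $C_{k} \geq 1$ independent of $h$. By Borel's lemma, $h$ can be
chosen so that $|\nabla^{k}h(x_{0})| \geq kC_{k}$ for all $k$. This is
a contradiction.

So $W$ has codimension two, and it is admissible by (a). If $a(x_{0})
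= 0$, deform $D$ to the span of $\xi - \varepsilon N$. For small
$\varepsilon > 0$, the normal component $a - \varepsilon$ changes sign
on the component containing $x_{0}$. This again contradicts Lemma
\ref{lemma:linear} and Proposition \ref{prop:necessary}. Thus $a > 0$,
and $W$ is symplectic along $\partial L$ by \eqref{eqn:pfaffian}.
\end{proof}

The following examples use coordinates $x + \mi y$ on $\C^{n}$. If $u$
is a harmonic function of two of the variables $x_{i}$, then $\Im
\det(I + \mi\nabla^{2}u) = \Delta u = 0$, so the graph $y = \nabla u$
is minimal Lagrangian.

\medskip \noindent \textsc{Example 1:} Let $n \geq 3$, let $L$ be the
unit ball of $\R^{n}$, and let $W = \{|x| = 1, \ y_{n} = 0\}$. Here
$\xi = \partial/\partial x_{n}$. There are no characteristics, but $a
= -x_{n}$ changes sign. Every small harmonic function $u(x_{1},x_{2})$
gives a solution with boundary on $W$. The space of solutions is
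infinite dimensional, although $b^{1}(L) = 0$.

\medskip \noindent \textsc{Example 2:} Let $M = \C^{n}/\Z^{n-1}$,
where the lattice translates $x_{1}, \ldots, x_{n-1}$. For a smooth
function $q \geq 0$ on $\R/\Z$, put
\[
    L = \{y = 0, \ 0 \leq x_{n} \leq 1\} , \qquad
    W = \big\{ x_{n} \in \{0,1\}, \ y_{1} + q(x_{1})y_{n} = 0 \big\} .
\]
Then $\xi = \pm(\partial/\partial x_{1} + q \, \partial/\partial
x_{n})$, and $W$ is symplectic only where $q > 0$. If $q$ is not
identically zero, however small its support, $W$ is admissible and the
solutions near $L$ form a manifold of dimension $n - 1$. If $q \equiv
0$, condition (1) of Definition \ref{defn:scaffold} still holds, but
the $x_{1}$-circles are complete characteristics. For $n \geq 3$,
every small periodic harmonic function $u(x_{2},x_{n})$ then gives a
solution of flux zero.

\medskip \noindent \textsc{Remark:} When $n = 2$, the symbol
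$\sigma_{P}$ never vanishes, so the linearized problem is elliptic for
every nowhere vanishing $\xi$. For an admissible scaffold it has index
zero, by the homotopy $\xi + \varepsilon N$, and it is invertible by
Lemma \ref{lemma:max}. It stays invertible for nearby scaffolds. The
usual perturbation argument, in H\"older spaces for existence and in
$H^{2}$ for uniqueness, shows that all of these are well posed for all
deformations. If the original scaffold is not symplectic along
$\partial L$, they include scaffolds for which $a$ changes sign. Both
parts of the Converse Theorem therefore need the hypothesis $n \geq
3$.

\end{document}
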